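# The Price of Shuffling: Optimal Complexity of Without-Replacement Methods for Nonconvex Finite Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the complexity of finding an $\varepsilon$-stationary point of a smooth nonconvex finite sum when each of the $n$ components is visited once per epoch. With smoothness $L$, initial gap $\Delta$ and gradient variance $\sigma^2$, it is

$$
\Theta\Big(n+\frac{L\Delta}{\varepsilon^2}\min\Big\{\frac{\sigma^3}{\varepsilon^3},\ \sqrt{\frac{n\sigma}{\varepsilon}},\ n^{2/3}\Big\}\Big).
$$

A momentum method with random reshuffling attains this bound, improving the best previous rate by a factor of at least $n^{1/3}$ in the leading term. The lower bound holds for all randomized methods and all rules for choosing the permutations. Hence no shuffling method matches variance reduction with independent sampling. When $1\ll\sigma/\varepsilon\ll n^{1/3}$, every shuffling method is worse than plain SGD in the worst case. This contrasts with the convex case, where reshuffling dominates SGD.

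## 1. Introduction

### 1.1 The problem

Let $F=\frac1n\sum_{i=1}^n f_i$ on $\mathbb R^d$, with $d$ arbitrary. We make the standard assumptions: each $f_i$ is $L$-smooth (its gradient is $L$-Lipschitz), $F(0)-\inf F\le\Delta$, and

$$
\frac1n\sum_{i=1}^n\|\nabla f_i(x)-\nabla F(x)\|^2\le\sigma^2\qquad\text{for all }x.
$$

We allow $\sigma=\infty$. Throughout,

$$
N=\frac{L\Delta}{\varepsilon^2},\qquad s=\frac\sigma\varepsilon,\qquad \kappa=\max\Big\{\frac n{s^3},\ \sqrt{\frac ns},\ n^{1/3}\Big\}.
$$

A **shuffling method with $T$ epochs** makes visits $i_1,\dots,i_{nT}$. This *visit sequence* is a concatenation of $T$ permutations of $[n]$. During visit $t$ the method evaluates $(f_{i_t},\nabla f_{i_t})$ at up to $Q$ points, where $Q$ is any finite number independent of $d$. The indices, the query points and the output $\hat x$ are arbitrary measurable functions of a random seed and all previous answers.

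The model includes incremental order, shuffle-once, random reshuffling (RR) and adaptively chosen orders. It allows any momentum, preconditioning, variance reduction or memory. Let $T^*$ be the least positive $T$ for which some shuffling method guarantees $\mathbb E\|\nabla F(\hat x)\|\le\varepsilon$ on every instance. As usual, the cost is the number of visits, $nT^*$.

### 1.2 Previous results

Tran, Nguyen and Tran-Dinh [1] asked whether momentum and shuffling can be combined with provable guarantees. Their method SMG matches the bound for RR without momentum [2]. Later analyses of momentum under shuffling also give $\varepsilon^{-3}$ rates [3, 4]. The best known costs are as follows.

| Access | Method | Cost |
|---|---|---|
| Shuffled | RR, SMG [1, 2] | $O(nN+\sqrt n\,sN)$ |
| Shuffled | SVRG and SARAH variants [5–7] | $O(nN)$ |
| With replacement | SGD [8] | $O(s^2N)$ |
| With replacement | SPIDER, PAGE [9, 10] | $O(n+\sqrt nN)$ |

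Without a variance bound, the last rate is optimal for unrestricted access [11]. The shuffled bounds are no better than gradient descent. The inexact method of [7] attains the SGD rate, but it draws a fresh subset in each outer loop and does not complete epochs.

The gap between variance reduction with and without replacement is raised in [7] and, for convex problems, in [12]. For smooth convex components, Liu [13] recently proved that RR dominates SGD after any number of epochs. Negative results such as [14, 15] concern specific update rules.

### 1.3 The new result

**Theorem 1.** There is an absolute constant $C$ such that, whenever $n\ge512$ and $\sigma\ge C\varepsilon$,

$$
T^*=\Theta(1+N/\kappa),\qquad\text{that is,}\qquad nT^*=\Theta\big(n+N\min\{s^3,\sqrt{ns},\,n^{2/3}\}\big).
$$

The upper bound is attained under RR with at most two gradients per visit and $O(d)$ memory.

Apart from the additive $n$, there are three regimes.

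| Noise level | Optimal cost |
|---|---|
| $\sigma/\varepsilon\le n^{1/5}$ | $L\Delta\sigma^3/\varepsilon^5$ |
| $n^{1/5}\le\sigma/\varepsilon\le n^{1/3}$ | $L\Delta\sqrt{n\sigma}/\varepsilon^{5/2}$ |
| $\sigma/\varepsilon\ge n^{1/3}$, including $\sigma=\infty$ | $n^{2/3}L\Delta/\varepsilon^2$ |

The theorem has four consequences.

1. Shuffling with momentum beats the $O(nN)$ bound. The optimal cost is always $O(n+n^{2/3}N)$.
2. No shuffling method attains the rate $O(n+\sqrt nN)$ of independent sampling.
3. For $C\le s\le n^{1/3}$, every shuffling method is worse than plain SGD by a factor $\Omega(\min\{s,\sqrt{n/s^3}\})$. This factor reaches $n^{1/5}$, and it persists for arbitrarily large $N$.
4. No rule for choosing permutations improves on RR in the minimax sense.

The hard instances have finite but enormous dimension. The lower bound therefore limits dimension-free guarantees, such as those in the first table. It makes no claim about typical instances.

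**Ideas taken from earlier work.** Our algorithm combines the recursive momentum of [16, 17] with the normalized steps of [9]. The new part of its analysis is the control of the without-replacement bias. Chains of gated variables, random rotations and soft projections come from [18, 19]. Switching off noise away from the frontier of a chain comes from [20]. Forcing an algorithm to disclose the samples it used is inspired by tracing arguments in adaptive data analysis and learning [21, 22]. All proofs below are self-contained.

## 2. The upper bound

The notation in this section is local to it. Assume $s\ge1$ and set

$$
\alpha=\frac1s,\quad \eta=\frac{\varepsilon}{4L},\quad k=\max\{1,\lfloor10^{-6}\kappa\rfloor\},\quad r=\min\{k,s\},\quad b=\lceil288r\rceil.
$$

Write $f_B=\frac1{|B|}\sum_{i\in B}f_i$. A **cycle** starts at a point $x_0$ and takes two epochs.

1. In the first epoch, compute $m_0=\nabla F(x_0)$.
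2. In the second epoch, cut a prefix of a fresh uniform permutation into batches $B_1,\dots,B_{k-1}$ of size $b$. The remaining visits are unused. Alternate the updates

$$
\begin{aligned}
x_t&=x_{t-1}-\eta\, m_{t-1}/\|m_{t-1}\| &&(1\le t\le k),\\
m_t&=\nabla f_{B_t}(x_t)+(1-\alpha)\big(m_{t-1}-\nabla f_{B_t}(x_{t-1})\big)&&(1\le t<k),
\end{aligned}
$$

with the convention $0/0=0$.

The first cycle starts at $0$, and each later cycle starts at the previous $x_k$. Run $\lceil12N/k\rceil$ cycles. Output a uniformly random point among the points $x_0,\dots,x_{k-1}$ of all cycles.

**Proposition 2.** This method uses $O(1+N/\kappa)$ epochs and satisfies $\mathbb E\|\nabla F(\hat x)\|\le\varepsilon$.

*Proof.* The epoch count is immediate. Fix a cycle, condition on $x_0$, and put $e_t=m_t-\nabla F(x_t)$. We claim that

$$
\mathbb E\|e_t\|\le\varepsilon/4\qquad(0\le t<k).\tag{1}
$$

This is trivial for $k=1$. For $k\ge2$, checking the three possible values of $\kappa$ gives

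$$
\min\{kr^3,k^2r\}\le10^{-6}n.\tag{2}
$$

In particular $kb\le289kr\le n/2$.

The maps $d_i=\nabla f_i-\nabla F$ are $2L$-Lipschitz. With $\zeta_{t,i}=d_i(x_t)-(1-\alpha)d_i(x_{t-1})$, we have $e_0=0$ and

$$
e_t=(1-\alpha)e_{t-1}+\frac1b\sum_{i\in B_t}\zeta_{t,i}.
$$

Moreover,

$$
\sum_i\zeta_{t,i}=0,\qquad \|\zeta_{t,i}\|\le\frac\varepsilon2+\alpha\|d_i(x_{t-1})\|,\qquad \frac1n\sum_i\|\zeta_{t,i}\|^2\le\frac94\varepsilon^2.
$$

Let $U_t=B_1\cup\dots\cup B_{t-1}$. Given the earlier batches, the vectors $\zeta_{t,i}$ are fixed and $B_t$ is a uniform $b$-subset of $[n]\setminus U_t$. So the batch average has conditional variance at most $9\varepsilon^2/(2b)$, and its conditional mean is

$$
\mu_t=-\frac1{n-|U_t|}\sum_{i\in U_t}\zeta_{t,i}.
$$

Unroll the recursion, using orthogonality of martingale differences and $\sum_{j<k}(1-\alpha)^j\le r$. This gives

$$
\mathbb E\|e_t\|\le\varepsilon\sqrt{\frac{9r}{2b}}+r\max_{t'}\mathbb E\|\mu_{t'}\|\le\frac\varepsilon8+r\max_{t'}\mathbb E\|\mu_{t'}\|.
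$$

We bound the bias in two ways. First, Cauchy–Schwarz gives

$$
r\|\mu_t\|\le3r\varepsilon\sqrt{kb/n}\le51\varepsilon\sqrt{kr^3/n}.
$$

Second, $\|d_i(x_{t-1})\|\le\|d_i(x_0)\|+k\varepsilon/2$, and $U_t$ is a uniform subset independent of $x_0$. Hence

$$
r\,\mathbb E\|\mu_t\|\le r\,\frac{kb}n\Big(3+\frac ks\Big)\varepsilon\le\frac{4k^2b}n\varepsilon\le1156\,\frac{k^2r}n\varepsilon.
$$

By (2), one of these two bounds is at most $\varepsilon/8$. This proves (1).

Smoothness gives

$$
F(x_{t+1})\le F(x_t)-\eta\|\nabla F(x_t)\|+2\eta\|e_t\|+L\eta^2/2.
$$

Summing over all steps, of which there are at least $12N$, yields

$$
\mathbb E\|\nabla F(\hat x)\|\le\frac{\Delta}{12N\eta}+\frac\varepsilon2+\frac\varepsilon8<\varepsilon.\qquad\square
$$

Theorem 1 also holds for the criterion $\mathbb E\|\nabla F(\hat x)\|^2\le\varepsilon^2$ used in [1]. The lower bound transfers by Jensen's inequality. For the upper bound, make three independent runs and use three more epochs to select the output with the smallest gradient. Its gradient norm exceeds $y$ with probability at most $(\varepsilon/y)^3$, so its second moment is at most $3\varepsilon^2$.

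## 3. Plan of the lower bound

From now on, $C$ and $c$ are positive absolute constants whose values may change. Subscripted constants are fixed. Fix an integer $R\ge8$ with $R^3\le n$, and put

$$
K=R^2,\qquad J=\Big\lceil\max\big\{n/R^4,\sqrt{n/R^3}\big\}\Big\rceil.
$$

The maximum is at least $1$, and $\sqrt{nR}\le n/R$. Therefore

$$
JK\le\frac{2n}R\le\frac n4,\qquad \frac n{JK}\le R\min\{R,J\}.\tag{3}
$$

The main step is the following.

**Proposition 3.** For each $T\ge1$ there are functions $f_1,\dots,f_n$ on some $\mathbb R^{d_0}$ and, for each visit sequence, subspaces $V_1\subseteq\dots\subseteq V_{nT}$, with these properties.

- **(P1)** Each $f_i$ is $CR$-smooth, the gradient variance is at most $CR^2$, and $F(0)-\inf F\le CJT$. Also $\inf_\theta\langle\nabla F(\theta),\theta\rangle>-\infty$.
- **(P2)** $\nabla f_{i_t}(V_t)\subseteq V_t$ for every $t$.
- **(P3)** $\|\nabla F(\theta)\|\ge c_0:=1/2000$ whenever $\operatorname{dist}(\theta,V_{nT})<1$.

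This already defeats every method that stays in the span of its observed gradients. Section 6 removes that restriction.

The objective is a tree with two kinds of nodes. To pass a *tracing node*, a method must either spend about $R^4$ visits or move along a coordinate whose label names about $R^2$ components it has just visited. After $J$ tracing nodes, it has either spent a constant fraction of an epoch or named about $JR^2$ components.

In the second case it meets *walls*. The directions leading past them appear only in the named components, which do not return until the next epoch. The inequalities (3) ensure that so few components can carry a direction within the smoothness and variance budgets. Each epoch then decreases the objective by only $O(J)$.

## 4. Building blocks

Write $z_+=\max(z,0)$ and $z_-=\max(-z,0)$. These operations, and inequalities between vectors, are coordinatewise. "Homogeneous" means positively homogeneous of degree two. Second derivatives of functions with locally Lipschitz gradient are understood almost everywhere.

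Fix a smooth nondecreasing $\psi:\mathbb R\to[0,1]$ with $\psi=0$ on $(-\infty,\frac14]$ and $\psi=1$ on $[\frac12,\infty)$.

Fix a smooth $\varsigma$ with $\varsigma(t)=t$ on $[0,2]$, $0\le\varsigma'\le1$, and $\varsigma$ constant on $[3,\infty)$. Put $\operatorname{sat}(x)=\varsigma(\|x\|)x/\|x\|$. This map is $1$-Lipschitz, has norm at most $3$, and is the identity for $\|x\|\le2$. Its Jacobian is a linear combination of the identity and $xx^\top$. At $q=1$, the first two derivatives of $(q,x)\mapsto\operatorname{sat}(x/q)$ are bounded by $C$ in every dimension.

### 4.1 An amplifier

For $\lambda,\ell\ge1$ define

$$
A_{\lambda,\ell}(z)=\frac\lambda2\|z_-\|^2-\int_0^{\|z_+\|}\phi(t)\,dt,\qquad \phi(t)=\min\{\lambda t,1,(\ell+1-t)_+\}.
$$

Its gradient is $-\lambda z_--\phi(\|z_+\|)z_+/\|z_+\|$. This formula gives the following facts.

- **(A1)** $A$ is $2\lambda$-smooth and $A(0)=0$. Both $A(z)$ and $\langle\nabla A(z),z\rangle$ are at least $-2\ell$. The gradient is nonpositive and is supported on $\operatorname{supp}z$.
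- **(A2)** $\|\nabla A(z)\|\ge\lambda\|z_-\|$. If $\|\nabla A(z)\|<1$, then either $\|z_+\|\ge\ell$ or $\|\nabla A(z)\|=\lambda\|z\|$.

### 4.2 A detector

Let $I$ be a finite nonempty set. Take variables $x=(x_0,(x_i)_{i\in I})$ and $z\in\mathbb R^I$. Define *keys* $g_i=e_0+e_i$ in terms of the standard basis, and let $\bar g$ be their average. With $y_i=\langle g_i,x\rangle$, put

$$
\varphi_x(\beta)=\frac12\beta^2+\frac12\sum_i(y_i-\beta)_+^2,\qquad M(x)=\min_{\beta\in\mathbb R}\varphi_x(\beta),
$$

$$
D(x,z)=\min_{\beta\in\mathbb R}\Big\{\varphi_x(\beta)+\frac12\sum_i(y_i-\beta-z_i)_+^2\Big\}-M(x).
$$

The gradient of $D$ reports keys from which $x$ was built, and it reveals no other key.

**Lemma 4.**

(a) $M$ and $D$ are nonnegative, homogeneous and $4$-smooth. Hence $\|\nabla M\|^2\le8M$ and $\|\nabla D\|^2\le8D$. Also $\nabla_zD\le0$.

(b) $D(x,0)\le\|\nabla_zD(x,0)\|^2$ and $M(x)\ge\frac12-\sqrt2\|x-\bar g\|$.

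(c) Suppose $x\in\operatorname{span}\{g_i:i\in S\}$ and $\operatorname{supp}z\subseteq S$. Then $\nabla M(x)$ and $\nabla_xD(x,z)$ lie in this span, $\nabla_zD(x,z)$ is supported on $S$, and $M(x)\le5|S|\,D(x,0)$.

*Proof.* (a) Nonnegativity and homogeneity are clear. Observe that

$$
(\beta,(y_i-\beta)_i)=x+(\beta-x_0)\Big(e_0-\sum_{i\in I}e_i\Big).
$$

Thus $M$ and $M+D$ are obtained by minimizing convex functions along a fixed direction. Those functions are $1$-smooth and $3$-smooth respectively. Such minimization preserves convexity and the quadratic upper bound, so it preserves the smoothness constant.

At the minimizer $\beta$ defining $M+D$, put $p_i=(y_i-\beta)_+$ and $r_i=(y_i-\beta-z_i)_+$. Then

$$
\beta=\sum_i(p_i+r_i),\qquad \nabla_x(M+D)=\sum_i(p_i+r_i)g_i,\qquad \nabla_zD=-r.\tag{4}
$$

The first two formulas also hold for $M$, at its own minimizer and with $r$ omitted.

(b) At $z=0$ we have $r=p$, $\beta=2\|p\|_1$ and $M+D=\frac12\beta^2+\|p\|^2$. For any $\beta'$, add the inequalities

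$$
\tfrac12\beta'^2\ge\beta\beta'-\tfrac12\beta^2,\qquad \tfrac12(y_i-\beta')_+^2\ge2p_i(y_i-\beta')-2p_i^2\quad(i\in I).
$$

Since $p_iy_i=p_i^2+\beta p_i$, the result is $\varphi_x(\beta')\ge\frac12\beta^2$. Hence $\frac12\beta^2\le M\le\varphi_x(\beta)=\frac12\beta^2+\frac12\|p\|^2$, which gives

$$
\tfrac12\|p\|^2\le D(x,0)\le\|p\|^2.\tag{5}
$$

This proves the first claim. At $x=\bar g$ the minimizer for $M$ is $1$. So $M(\bar g)\ge\frac12$ and $\nabla M(\bar g)=\bar g$, which has norm at most $\sqrt2$. Convexity gives the second claim.

(c) Here $x_0=\sum_{i\in S}x_i$, and $y_i=x_0$ for $i\notin S$. If $\beta<x_0$, then (4) gives

$$
\beta\ge\sum_{i\in S}(x_0+x_i-\beta)_+\ge\sum_{i\in S}x_i=x_0,
$$

a contradiction. So $\beta\ge x_0$, and $p_i=r_i=0$ outside $S$. The same argument applies to $M$. The gradient claims now follow from (4).

At $z=0$, (5) gives $M\le2\|p\|_1^2+\frac12\|p\|^2\le(4|S|+1)D(x,0)$. This proves the last claim, since $S=\emptyset$ forces $x=0$. $\square$

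Define the gate

$$
\gamma(x)=\psi(2M(x))\,\big(1-\psi(R^2D(x,0))\big).
$$

If $\gamma(x)\ne0$, then $M(x)>1/8$ and $D(x,0)<1/(2R^2)$. Lemma 4(c) therefore gives

$$
x\in\operatorname{span}\{g_i:i\in S\}\ \text{ and }\ \gamma(x)\ne0\quad\Longrightarrow\quad|S|>R^2/20.\tag{6}
$$

### 4.3 Nodes

A *node* is a family of functions $h_i(q,\xi,w)$, $i\in[n]$, of a scalar input $q$, internal variables $\xi$ and outputs $w$. We specify $h_i(1,\cdot,\cdot)$ and a nonnegative homogeneous function $h^0(\xi)$, and set

$$
h_i(q,\xi,w)=\begin{cases}q^2h_i(1,\xi/q,w/q),&q>0,\\ h^0(\xi),&q\le0.\end{cases}
$$

Each node has a *length* $\ell$. Each set $S\subseteq[n]$ *unlocks* some of the outputs and determines a subspace $\Xi(S)$ of the internal variables.

**Walls.** A wall has a *holder set* $H\subseteq[n]$ with $|H|\ge JK/48$. It has length $J$, no internal variables and one output. Put $h^0=0$ and

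$$
h_i(1,w)=-\frac n{|H|}\mathbf 1\{i\in H\}\operatorname{sat}(w).
$$

A set $S$ unlocks the output if $S\cap H\ne\emptyset$.

**Tracing nodes.** A tracing node has length $1$ and an index set $I\subseteq[n]$ with $|I|\ge3n/4$. Partition $I$ into groups $I_1,\dots,I_K$, each of size at least $n/(2K)$. This is possible by (3).

Group $a$ has its own detector, with variables $(x^a,z^a)$ and mean key $\bar g^a$. The internal variables are $\xi=(x,z)$, where $x=(x^a)_a$ and $z=(z^a)_a\in\mathbb R^I$.

There is one output labelled $*$. There is also one output for each set $E\subseteq I$ that has $|E|\ge K/8$ and contains at most one element of each group. Define a vector $\Phi$, indexed by the outputs, by

$$
\Phi_E(x,z)=\frac{\prod_{i\in E}z_i}{\prod_a\sqrt{1+\|z^a\|^2}},\qquad \Phi_*(x,z)=\psi\Big(\frac1K\sum_a\gamma(x^a)\Big).
$$

For $i\in I_a$, let $k_i$ be the vector $\frac n{R|I_a|}g_i$ placed in block $a$. For $i\notin I$, let $k_i=0$. Then $\|k_i\|\le3R$, and the average $\bar k=(\bar g^a/R)_a$ has norm at most $\sqrt2$. Set

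$$
\begin{aligned}
h_i(1,\xi,w)={}&\frac12\|x\|^2+\sum_a\Big[R\,D(x^a,z^a)+R^{-2}A_{R,1}(Rz^a)\Big]\\
&-\langle k_i,\operatorname{sat}(x)\rangle-R^{-1}\big\langle\operatorname{sat}(Rw),\Phi(Rx,Rz)\big\rangle,\\
h^0(\xi)={}&\frac12\|x\|^2+R\sum_aD(x^a,z^a)+\frac R2\|z_-\|^2.
\end{aligned}
$$

A set $S$ unlocks $E$ if $E\subseteq S$. It unlocks $*$ if $|S|>R^4/80$. The subspace $\Xi(S)$ consists of all $(x,z)$ with $\operatorname{supp}z\subseteq S$ and $x^a\in\operatorname{span}\{g_i:i\in S\cap I_a\}$ for every $a$.

**Lemma 5.** For a node of either kind, let $h_i^1=h_i-h^0$. Let $h$ and $h^1$ denote the averages over $i$.

(a) We have $h_i(q,0,0)=0$. The function $h^0$ is $CR$-smooth, each $h_i^1$ is $CR\ell$-smooth, and

$$
\|\nabla h_i^1\|\le CR\ell|q|,\qquad \frac1n\sum_i\|\nabla h_i^1\|^2\le CR^2q^2,\qquad \|\nabla h^1\|\le C|q|,\qquad |h^1|\le Cq^2.
$$

(b) Suppose $i\in S$, $\xi\in\Xi(S)$, and $w$ is supported on the outputs unlocked by $S$. Then $\nabla_\xi h_i\in\Xi(S)$, and $\nabla_wh_i$ is supported on those outputs.

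(c) With $\delta=10^{-3}$, for all $q$ and $\xi$,

$$
\|\nabla_\xi h(q,\xi,0)\|^2+\|(\nabla_wh(q,\xi,0))_-\|^2\ge\delta^2q_+^2.
$$

*Proof of (a).* The first two statements follow from the definitions and Lemma 4. For the rest, homogeneity lets us bound all derivatives, including those in $q$, at $q=1$. The gradient of $h_i^1$ then tends to zero as $q\downarrow0$, so the smoothness bound holds across $q=0$.

For a wall, the first two derivatives are at most $C\frac n{|H|}\mathbf 1\{i\in H\}$, and $h=-q^2\operatorname{sat}(w/q)$. By (3), $n/|H|\le48R\min\{R,J\}$. All the bounds follow.

For a tracing node, $h_i^1$ has three parts.

*The term containing $k_i$.* Its value and first two derivatives are at most $C\|k_i\|\le CR$. For its average over $i$ they are at most $C\|\bar k\|\le C$.

*The integral parts of the amplifiers.* Put $\bar q=q/R$. Group $a$ contributes $-\bar q^2\int_0^{\|z^a_+\|/\bar q}\phi$. Here $\phi$ is $R$-Lipschitz, is at most $1$, and vanishes at $0$ and beyond $2$. As a function of $(\bar q,z^a)$, this contribution has value $O(\bar q^2)$, gradient $O(\bar q)$ and Hessian $O(R)$. Since $K=R^2$, the map $(q,z)\mapsto((\bar q,z^a))_a$ is an isometry. So the sum has value and gradient $O(1)$ and Hessian $O(R)$.

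*The output term.* This is $-q^2R^{-1}\langle\operatorname{sat}(w/\bar q),\Phi(x/\bar q,z/\bar q)\rangle$. We show that both vectors in the inner product have norm $O(1)$, first derivative $O(R)$ and second derivative $O(R^2)$. The term then has value $O(1/R)$, gradient $O(1)$ and Hessian $O(R)$, which finishes (a).

The bounds are clear for $\operatorname{sat}(w/\bar q)$. For $\Phi$, differentiate along a unit-speed line. Let $\omega_a$ be the speed of $(\bar q,x^a,z^a)$. Then $\sum_a\omega_a^2\le1$ and $\sum_a\omega_a\le R$.

The entries $\Phi_E$ are distinct coordinates of the unit vector

$$
\Psi=\bigotimes_a\nu_a,\qquad \nu_a=\frac{(\bar q,z^a)}{\|(\bar q,z^a)\|}.
$$

We have $\|\dot\nu_a\|\le R\omega_a$, $\|\ddot\nu_a\|\le CR^2\omega_a^2$ and $\dot\nu_a\perp\nu_a$. In the product rule, terms that differentiate different sets of factors once each are orthogonal. Therefore

$$
\|\dot\Psi\|^2=\sum_a\|\dot\nu_a\|^2\le R^2,\qquad \|\ddot\Psi\|\le\sum_a\|\ddot\nu_a\|+2\Big(\sum_{a<a'}\|\dot\nu_a\|^2\|\dot\nu_{a'}\|^2\Big)^{1/2}\le CR^2.\tag{7}
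$$

Each factor of $\gamma(x^a/\bar q)$ is $\psi(Y)$ or $1-\psi(Y)$, with $Y=2M(x^a)/\bar q^2$ or $Y=R^2D(x^a,0)/\bar q^2$. Only the region $Y\le\frac12$ contributes to the derivatives. There, Lemma 4(a) gives $|\dot Y|\le CR^2\omega_a$ and $|\ddot Y|\le CR^4\omega_a^2$. Averaging over the $K=R^2$ groups yields $|\dot\Phi_*|\le CR$ and $|\ddot\Phi_*|\le CR^2$.

*Proof of (b).* If a wall's output is locked, then $i\notin H$ and $h_i=0$.

For a tracing node, all terms except the output term are covered by Lemma 4(c), (A1) and the form of the Jacobian of $\operatorname{sat}$. Consider the output term, whose arguments also lie in $\Xi(S)$ after rescaling.

If $E\not\subseteq S$, then $\Phi_E=0$. If $|S|\le R^4/80$, then by (6) at most $K/4$ gates are nonzero, so $\Phi_*=0$. The $w$-gradient is a linear combination of $\Phi$ and $w$, so it has the required support.

The $\xi$-gradient is a linear combination of $\nabla\Phi_*$ and the $\nabla\Phi_E$ with $E\subseteq S$. The first lies in $\Xi(S)$ by Lemma 4(c). For $E\subseteq S$ and $l\notin S$, the function $\Phi_E$ is even in $z_l$. Its derivative in $z_l$ therefore vanishes at $z_l=0$.

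*Proof of (c).* We may take $q=1$. For a wall, $\partial_wh(1,0)=-1$. For a tracing node, $\nabla_wh(1,\xi,0)=-\Phi(Rx,Rz)$. It suffices to assume $\|\nabla_\xi h(1,\xi,0)\|\le\delta$ and prove $\|\Phi(Rx,Rz)_+\|\ge\frac12$.

Put $r^a=-\nabla_zD(x^a,z^a)\ge0$. Both contributions to $\nabla_zh$ are nonpositive, so

$$
R\|r\|\le\delta,\qquad R\|z_-\|\le\delta.\tag{8}
$$

Euler's identity gives $\langle\nabla_xD,x^a\rangle=2D+\langle r^a,z^a\rangle\ge-\langle r^a,z^a_-\rangle$. Hence

$$
\delta\|x\|\ge\langle\nabla_xh,x\rangle\ge\|x\|^2-\delta^2-\sqrt2\|x\|.
$$

So $\|x\|<2$, and $\operatorname{sat}$ is the identity near $x$. Locally, $h(1,\xi,0)=R^{-2}\sum_a\Gamma_a(Rx^a,Rz^a)$, where

$$
\Gamma_a(X,Z)=\tfrac12\|X\|^2-\langle\bar g^a,X\rangle+R\,D(X,Z)+A_{R,1}(Z).
$$

Thus $\frac1K\sum_a\|\nabla\Gamma_a\|^2\le\delta^2$, and at least $3K/4$ groups satisfy $\|\nabla\Gamma_a\|\le2\delta$.

Fix such a group and put $(X,Z)=(Rx^a,Rz^a)$. The common sign again gives $R\|\nabla_zD(X,Z)\|\le2\delta$ and $\|\nabla A_{R,1}(Z)\|\le2\delta$. Call the group *lit* if $\|Z_+\|\ge1$. If it is not lit, (A2) gives $\|Z\|\le2\delta/R$. Lemma 4 then gives, in turn,

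$$
\|\nabla_zD(X,0)\|\le\frac{10\delta}R,\qquad D(X,0)\le\frac{100\delta^2}{R^2},\qquad \|\nabla D(X,Z)\|\le\frac{37\delta}R.
$$

The bound on $\nabla_X\Gamma_a$ now implies $\|X-\bar g^a\|\le39\delta$. So $M(X)\ge\frac14$ and $\gamma(X)=1$.

If fewer than $K/4$ groups are lit, then at least $K/2$ gates equal $1$, and $\Phi_*=1$.

Otherwise, replace $z$ by $z_+$. Then $\Psi\ge0$, and its squared coordinates are the law of a random set $E$. This set meets the groups independently, and it meets each lit group with probability at least $\frac12$. By symmetry of the binomial distribution, $|E|\ge K/8$ with probability at least $\frac12$. So $(\Phi_E)_E$ is nonnegative with norm at least $1/\sqrt2$. By (7) and (8), restoring $z$ moves this vector by at most $\delta$. Its positive part still has norm at least $\frac12$. $\square$

## 5. Proof of Proposition 3

### 5.1 The tree and the objective

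Build a rooted tree of nodes in which the children of a node correspond to its outputs. The levels form $321T$ consecutive *rounds*, followed by one level $j_*$ of leaves. Each round has $J$ tracing levels followed by two wall levels.

The *record* of a node is the union of the sets $E$ labelling the edges on its path from the start of the current round. It has at most $JK\le n/4$ elements. The nodes are specified as follows.

- A tracing node uses the complement of its record as its index set $I$.
- If the record at the first wall has at least $JK/16$ elements, split it into disjoint sets $H$ and $H'$, each of size at least $JK/48$. These are the holder sets of that wall and the next one.
- If the record is smaller, both walls have holder set $[n]$.

Let $\ell_j=J$ on wall levels and $\ell_j=1$ on all other levels.

The variable $\theta$ consists of a scalar $v_u$ for each non-root vertex $u$, together with the internal variables $\xi_u$ of all tracing nodes. Let $v^j$ collect the scalars on level $j$, with the constant $v^0=1$ at the root. Let $v^{>j}$ collect those on all later levels. The output vector $w_u$ consists of the scalars of the children of $u$. The inputs $q^j=(q_u)_{u\text{ on level }j}$ are

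$$
q^j=\ell_j\,\psi\Big(\frac{\|v^j\|}{\ell_j}\Big)\Big(1-\psi\Big(\frac{4\|v^{>j}\|}{\ell_j}\Big)\Big)\frac{v^j}{\|v^j\|},
$$

with $q^j=0$ when $v^j=0$. Define

$$
G_i=\sum_{j<j_*}\frac1{\ell_j}\sum_{u\text{ on level }j}h_{u,i}(q_u,\xi_u,w_u),\qquad f_i=G_i+C_1\sum_{j=1}^{j_*}A_{\lambda,\ell_j}(v^j).
$$

The constants $C_1$ and $\lambda$ are fixed below. Write $G=\frac1n\sum_iG_i$.

### 5.2 Regularity: proof of (P1)

The map $q^j$ has norm at most $\ell_j$, first derivative at most $C$, and second derivative at most $C/\ell_j$. It vanishes outside the closed set

$$
\{\|v^j\|\ge\ell_j/4,\ \|v^{>j}\|\le\ell_j/8\}.
$$

For two levels of equal length, these sets are disjoint. So every point has a neighbourhood on which all but at most two of the $q^j$ vanish.

Consider $\ell_j^{-1}\sum_uh^1_{u,i}$ on level $j$. Its summands involve disjoint sets of variables $(q_u,\xi_u,w_u)$. By Lemma 5(a), in those variables its Hessian is $O(R)$ and its gradient is $O(R\ell_j)$. The mean square of the gradient over $i$ is $O(R^2)$, and the mean gradient is $O(1)$.

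Composing with $q^j$ preserves these bounds, because the extra Hessian term is $O(R\ell_j)\cdot O(1/\ell_j)$. Locally at most two levels contribute. The terms $h^0_u(\xi_u)$ are separable, and they depend on neither $i$ nor $v$.

Hence the gradient variance is at most $CR^2$. Moreover, there is an absolute constant $C_0\ge1$ such that

$$
\text{each }G_i\text{ is }C_0R\text{-smooth},\qquad\|\nabla_vG\|\le C_0.\tag{9}
$$

Set $C_1=2(C_0+1)$ and $\lambda=5C_0R/\delta$. Then each $f_i$ is $CR$-smooth. Also $F(0)=0$ and $F\ge-C\sum_j\ell_j\ge-CJT$.

Finally, Euler's identity and Lemma 5(a) give

$$
\langle\nabla_{(\xi,w)}h_u,(\xi_u,w_u)\rangle=2h_u-q_u\partial_qh_u\ge-Cq_u^2.
$$

The quantities $q_u$, $\partial_qh_u$ and $\langle\nabla q_u,\theta\rangle$ are bounded. Together with (A1), this bounds $\langle\nabla F(\theta),\theta\rangle$ from below.

### 5.3 The subspaces: proof of (P2)

Fix a visit sequence. We define an *opening time* $\tau(u)$ for each vertex, with $\tau=1$ at the root. Put

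$$
S_u(t)=\{i_{t'}:\tau(u)\le t'\le t\}.
$$

A child of $u$ opens at the first time $t\ge\tau(u)$ at which $S_u(t)$ unlocks it. If there is no such time, its opening time is $\infty$. Let

$$
V_t=\{\theta:\ v_u=0\text{ whenever }\tau(u)>t,\ \text{ and }\ \xi_u\in\Xi_u(S_u(t))\text{ for all tracing nodes }u\}.
$$

These subspaces are nested.

Take $\theta\in V_t$. If a node $u$ is open at time $t$, then $i_t\in S_u(t)$, and its open children are exactly those unlocked by $S_u(t)$. So Lemma 5(b) applies. If $u$ is not open, then $(q_u,\xi_u,w_u)=0$ and the full gradient of $h_{u,i_t}$ vanishes.

Differentiating through $q^j$ produces a linear combination of $v^j$, $v^{>j}$ and $(\partial_qh_{u,i_t})_u$. All three are supported on open vertices. So are the amplifier gradients, by (A1). This proves (P2).

### 5.4 No leaf opens in $T$ epochs

Suppose a leaf opens, and follow the path to it. For a round on this path, let $t_0$ be the opening time of its first node. Let $t_1$ be the opening time of the child of its second wall. We claim:

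$$
\text{if }t_0\text{ and }t_1\text{ lie in the same epoch, then }t_1-t_0\ge n/320.\tag{10}
$$

Let the first wall open at time $t'\in[t_0,t_1]$. Every component in its record was visited during $[t_0,t']$.

Suppose the record has at least $JK/16$ elements. Passing the two walls requires visits to a member of $H$ and a member of $H'$ during $[t',t_1]$. These are different components, so one of the visits occurs strictly after $t'$. That component is visited twice in one epoch, which is impossible.

So the record has fewer than $JK/16$ elements. Each edge labelled by a set adds at least $K/8$ new elements. Hence more than $J/2$ of the tracing edges are labelled $*$. Along each such edge, the opening time increases by more than $R^4/80-1\ge R^4/160$. Thus $t_1-t_0\ge JR^4/320\ge n/320$, which proves (10).

By (10), at most $320$ rounds lie within any one epoch. At most $T-1$ rounds cross an epoch boundary. So fewer than $321T$ rounds are completed, a contradiction. Therefore

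$$
v^{j_*}=0\quad\text{on }V_{nT}.\tag{11}
$$

### 5.5 The gradient is large: proof of (P3)

Suppose $\operatorname{dist}(\theta,V_{nT})<1$ and $\|\nabla F(\theta)\|<\delta/2=c_0$. By (11), $\|v^{j_*}\|<1$. By (9) and the choice of $C_1$,

$$
\sum_{j\ge1}\|\nabla A_{\lambda,\ell_j}(v^j)\|^2\le\tfrac14.
$$

Let $j$ be the last level with $\|v^j_+\|\ge\ell_j$. The root qualifies, and $j<j_*$. By (A2),

$$
\|v^{>j}\|\le1/\lambda,\qquad\|v^j_-\|\le1\le\|v^j_+\|.
$$

Let $\theta'$ be $\theta$ with $v^{>j}$ set to zero. At $\theta'$ we have $q^j=\ell_jv^j/\|v^j\|$, so $\|q^j_+\|\ge\ell_j/\sqrt2$.

Every input $q^{j'}$ has zero derivative in $v^{j+1}$ at $\theta'$. Indeed, for $j'\le j$ it is even in $v^{j+1}$, and for $j'>j$ it vanishes near $\theta'$. Summing Lemma 5(c) over level $j$ therefore gives

$$
\big(\|\nabla_\xi G(\theta')\|^2+\|(\nabla_{v^{j+1}}G(\theta'))_-\|^2\big)^{1/2}\ge\delta/\sqrt2.
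$$

By (9), moving from $\theta'$ to $\theta$ changes the left side by at most $C_0R/\lambda=\delta/5$. Replacing $G$ by $F$ cannot decrease it, because the added amplifiers do not involve $\xi$ and have nonpositive gradients. Thus $\|\nabla F(\theta)\|\ge\delta/\sqrt2-\delta/5>\delta/2$, a contradiction. This completes the proof of Proposition 3. $\square$

## 6. From subspaces to all randomized methods

A random rotation makes a method's queries nearly orthogonal to the directions it has not seen. Small inner products could still leak information. The next lemma removes such leaks from any smooth function.

**Lemma 6 (flattening).** Let $f$ be $L_0$-smooth on $\mathbb R^{d_0}$. Let $\mathcal V$ be a finite family of subspaces that are *invariant*, meaning $\nabla f(V)\subseteq V$. For every $\eta>0$ there are $\rho>0$ and a $2L_0$-smooth function $\tilde f$ such that $|\tilde f-f|\le\eta$, $\|\nabla\tilde f-\nabla f\|\le\eta$, and

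$$
\tilde f(x)=\tilde f(P_Vx)\qquad\text{whenever }V\in\mathcal V\text{ and }\operatorname{dist}(x,V)<\rho.
$$

Here $P_V$ is the orthogonal projection onto $V$.

*Proof.* Say that a function is *flat at $V$* if the displayed identity holds for $V$ and some $\rho>0$. Intersections of invariant subspaces are invariant, so assume $\mathcal V$ is closed under intersection. We process its members in order of nondecreasing dimension. We maintain invariance of all members and flatness at the processed ones.

Let $f$ be the current function, with smoothness constant $L'$, and let $V$ be the next subspace. Put $r(x)=\operatorname{dist}(x,V)$ and $e=f\circ P_V-f$. Invariance gives

$$
\nabla e(x)=\nabla f(P_Vx)-\nabla f(x),\qquad\|\nabla e\|\le L'r,\qquad|e|\le L'r^2/2.
$$

For small $\beta,\omega>0$, let $\chi(x)=\psi(\beta\log(\omega/r(x)))$, with $\chi=1$ on $V$. This function equals $1$ for small $r$ and vanishes for $r\ge\omega$. It satisfies $\|\nabla\chi\|\le C\beta/r$ and $\|\nabla^2\chi\|\le C\beta/r^2$.

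Set $f_{\rm new}=f+\chi e$, which is flat at $V$. Its Hessian is

$$
(1-\chi)\nabla^2f+\chi\nabla^2(f\circ P_V)+\nabla\chi\nabla e^\top+\nabla e\nabla\chi^\top+e\nabla^2\chi.
$$

So $f_{\rm new}$ is $(1+C\beta)L'$-smooth. Its value and gradient differ from those of $f$ by at most $L'\omega^2$ and $CL'\omega$ respectively.

Now take any $W\in\mathcal V$.

If $W\supseteq V$, then $W$ was not processed before $V$. For $x\in W$, the new gradient is a linear combination of $\nabla f(x)$, $\nabla f(P_Vx)$ and $x-P_Vx$. So $W$ remains invariant.

Otherwise $Z=V\cap W$ has smaller dimension than $V$, so it has been processed. Within a fixed distance of $Z$ we have $f(x)=f(P_Zx)=f(P_Vx)$, and hence $e=0$. In finite dimension there is a constant $C_{V,W}$ with

$$
\operatorname{dist}(x,Z)\le C_{V,W}\big(\operatorname{dist}(x,V)+\operatorname{dist}(x,W)\big).
$$

For small enough $\omega$, it follows that $f_{\rm new}=f$ within distance $\omega$ of $W$. This preserves invariance of $W$ and any flatness at $W$.

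There are finitely many steps. Choosing $\beta$ and $\omega$ small enough at each step proves the lemma. $\square$

**Proposition 7.** For every shuffling method with $T$ epochs, there is an instance with smoothness $CR$, variance $CR^2$ and initial gap $CJT$ on which the output has gradient norm at least $c_0/2$ with probability at least $9/10$.

*Proof.* Take the functions of Proposition 3. Let $L_0=CR$ be their smoothness bound, and choose $\Lambda\ge0$ with $\langle\nabla F(\theta),\theta\rangle\ge-\Lambda$ for all $\theta$.

Apply Lemma 6 to each $f_i$ with $\eta=c_0/4$. Use the family of all subspaces $V_t$ with $i_t=i$, over all visit sequences. This gives functions $\tilde f_i$ and a common radius $\rho<1$.

Let $U$ be a uniformly random $d\times d_0$ matrix with orthonormal columns. For a large number $B$, put $\Pi(X)=B\operatorname{sat}(X/B)$ and

$$
\hat f_i(X)=\tilde f_i(U^\top\Pi(X))+5L_0(\|X\|-B)_+^2,\qquad X\in\mathbb R^d.
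$$

We choose $B$ first and $d$ afterwards.

*Regularity.* For large $B$, we have $\|\nabla\tilde f_i\|\le7L_0B$ on the ball of radius $3B$. The map $\Pi$ takes values in the ball of that radius, is $1$-Lipschitz, and has second derivative $O(1/B)$. So $\hat f_i$ is $CR$-smooth. The penalty is nonnegative, vanishes at $0$ and is common to all components. Hence the variance and gap bounds persist, for every $U$.

*Large gradients.* We claim that, for large $B$,

$$
\operatorname{dist}(U^\top\Pi(X),V_{nT})<1\quad\Longrightarrow\quad\|\nabla\hat F(X)\|\ge c_0/2.\tag{12}
$$

If $\|X\|\ge2B$, the gradient has norm at least $10L_0B-7L_0B\ge c_0$.

Otherwise $\Pi$ is the identity near $X$. With $\theta=U^\top X$, we have $\nabla\hat F(X)=U\nabla\tilde F(\theta)+\mu X$, where $\mu\ge0$ and $\mu=0$ unless $\|X\|\ge B$. By (P3),

$$
\|U\nabla F(\theta)+\mu X\|^2\ge c_0^2-2\mu\Lambda+\mu^2B^2\ge c_0^2-\Lambda^2/B^2\ge(3c_0/4)^2.
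$$

Replacing $F$ by $\tilde F$ changes the norm by at most $c_0/4$. This proves (12).

*The method stays near the subspaces.* Fix a visit sequence and its subspaces $V_t$. Define its *ideal run* as follows. Queries in visit $t$ are answered using $\hat f_{i_t}$ with $U$ replaced by $UP_{V_t}$. The run is aborted if the method departs from the fixed sequence.

The subspaces are nested, so each query $X$ in visit $t$ of this run is a function of the seed and $UP_{V_t}$. The same holds for the output, with $t=nT$. Given these data, $U$ maps each unit vector of $V_t^\perp$ to a uniform unit vector in a subspace of dimension at least $d-d_0$. Therefore, conditionally on these data,

$$
\mathbb E\operatorname{dist}(U^\top\Pi(X),V_t)^2\le\frac{9B^2d_0}{d-d_0}.
$$

All ideal runs together contain at most $n^{nT}(nTQ+1)$ queries and outputs. For large $d$, Markov's inequality and a union bound show that all these distances are less than $\rho$ with probability at least $9/10$.

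On that event, compare the true run with the ideal run of the true run's own visit sequence. By flatness, the true and ideal functions agree near each ideal query. By induction on the queries, the two runs coincide. The output then satisfies the hypothesis of (12). Averaging over $U$ gives a fixed $U$ for which the conclusion holds with probability at least $9/10$ over the seed. $\square$

### Proof of Theorem 1

Proposition 2 gives the upper bound. For the lower bound, take

$$
R=\lfloor\min\{c_1s,\,n^{1/3}\}\rfloor,
$$

where $c_1$ is a small absolute constant. The hypotheses of the theorem ensure $R\ge8$. Since $1/R\le C\max\{1/s,n^{-1/3}\}$,

$$
RJ\le2\max\{n/R^3,\sqrt{n/R}\}\le C\kappa.
$$

Rescale the instances of Proposition 7 to $X\mapsto ab\,\hat f_i(X/b)$, with $a=4\varepsilon/c_0$ and $b=CRa/L$. A method for the rescaled instances induces one for the original instances, so the proposition applies to it.

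The rescaled components are $L$-smooth. Their variance is at most $CR^2a^2\le\sigma^2$ when $c_1$ is small enough. The initial gap is at most

$$
CabJT\le C\,\frac{\varepsilon^2}L\,\kappa T,
$$

which is at most $\Delta$ whenever $T\le cN/\kappa$.

For such $T$, the output has gradient norm at least $2\varepsilon$ with probability at least $9/10$. Its expected gradient norm therefore exceeds $\varepsilon$. Hence $T^*\ge\max\{1,cN/\kappa\}$. $\square$

## 7. Open questions

The lower bound covers shuffle-once, but the upper bound uses fresh permutations. We do not know the exact complexity of shuffle-once. We also do not know whether the separation from independent sampling persists in dimension polynomial in $n$ and $N$.
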